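\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}

\title{Hilbert Functions on Finite Grids: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite set $S\subseteq\F^n$, the Hilbert function $\h_S(d,\F)$ counts the independent linear conditions that the points of $S$ impose on polynomials of degree at most $d$. Golovnev, Guo, Hatami, Nagargoje, and Yan (RANDOM, 2024) determined its minimum over all $k$-element subsets of an arbitrary finite grid. Their proof relies on a theorem of Beelen and Datta, which in turn relies on the Clements--Lindstr\"om theorem.

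We prove the full result, for all fields, grids, sizes, and degrees, from scratch in about two pages. For the grid $\F_q^n$, we give a second proof of the lower bound that takes one paragraph and uses no induction. We also give short derivations of the two principal applications: the tight bound on degree-$d$ closures and, with improved parameters, the theorem that a random low-degree polynomial extracts from any fixed source of high min-entropy.
\end{abstract}

\section{Introduction}

\paragraph{Hilbert Functions.}
Many arguments in coding theory and complexity theory need to know how many different functions on a set $S\subseteq\F^n$ are computed by polynomials of degree at most $d$. These functions form a vector space, whose dimension $\h_S(d,\F)$ is called the (affine) Hilbert function of $S$. Often all that is known about $S$ is its size and a grid containing it.

\begin{question}\label{q:main}
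Given a finite grid $A=A_1\times\cdots\times A_n\subseteq\F^n$, how small can $\h_S(d,\F)$ be for a set $S$ of $k$ points of $A$?
\end{question}

The grid $\F_2^n$ was treated by Keevash and Sudakov~\cite{KS05} and by Ben-Eliezer, Hod, and Lovett~\cite{BHL12}, and the grid $\F_p^n$ by Beame, Oveis Gharan, and Yang~\cite{BOY20}. The main theorem of Golovnev, Guo, Hatami, Nagargoje, and Yan~\cite{GGHNY24} answers Question~\ref{q:main} for every grid.

After a reduction to a problem about down-closed sets, their proof has three layers. The first is the Clements--Lindstr\"om theorem~\cite{CL69}, which minimizes the shadow of a subset of one level of a grid. The second is a theorem of Beelen and Datta~\cite[Theorem~3.8]{BD18}, following Wei~\cite{Wei91} and Heijnen and Pellikaan~\cite{HP98}, which minimizes the up-closure of a set spread over several levels. The third~\cite[Section~4.2]{GGHNY24} converts this into a count of low-weight points in down-closed sets. We replace all three layers by one short extremal argument, in which shadows do not appear.

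\paragraph{Randomness Extractors.}
A function $f\colon\F_2^n\to\F_2$ is an $\eps$-extractor for a random variable $\mathbf{X}$ if $\Pr[f(\mathbf{X})=1]$ is within $\eps$ of $1/2$. Question~\ref{q:main} is relevant here because the support $S$ of $\mathbf{X}$ contains $\h_S(d,\F_2)$ points at which a random degree-$d$ polynomial takes independent values. The extractors of~\cite{GGHNY24} for local, polynomial, and circuit sources all come from a tail bound for a single source, which is proved using this observation.

\subsection{Results on Hilbert Functions}

For a box $F=\prod_{i=1}^n\{0,\dots,r_i-1\}$, write $\M_F(k)$ for its lexicographic initial segment of size $k$. For $T\subseteq F$, write $T_{\le d}$ for the set of points of $T$ with coordinate sum at most $d$. We give a new proof of the following theorem.

\begin{theorem}[{\cite[Sections~3 and~4]{GGHNY24}}]\label{thm:main}
Let $A_1,\dots,A_n$ be finite subsets of a field $\F$, of sizes $1\le r_1\le\cdots\le r_n$. Put $A=\prod_i A_i$ and $F=\prod_i\{0,\dots,r_i-1\}$. For all $d\in\N$ and $0\le k\le|A|$,
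\[
\min_{S\subseteq A:\,|S|=k}\h_S(d,\F)
\;=\;\min_{\textup{down-closed }T\subseteq F:\,|T|=k}|T_{\le d}|
\;=\;|\M_F(k)_{\le d}|\;.
\]
\end{theorem}

The first equality is linear algebra, and our proof of it (Section~\ref{sec:reduction}) is a condensed form of the one in~\cite{GGHNY24}. The difficulty lies in the second equality (Section~\ref{sec:downsets}). We take the lexicographically earliest minimizer $T$, and look at just two points: the first point $a$ missing from $T$, and the last point $b$ of $T$. If $T$ is not an initial segment, then $a$ has smaller coordinate sum than $b$, since otherwise we could trade $b$ for $a$. In two dimensions, this inequality lets us move $T$ earlier by transposing one square. In higher dimensions, it leaves room for a point between $a$ and $b$ that shares a coordinate with each, and this contradicts the induction hypothesis.

For $A=\F_q^n$, the case used in the applications, there is an even shorter reason for the lower bound (Proposition~\ref{prop:fq}). Identify $\F_q^n$ with $\F_{q^n}$. The powers $1,z,\dots,z^{k-1}$ are independent on any $k$ points, and exactly $|\M_F(k)_{\le d}|$ of the exponents have base-$q$ digit sum at most $d$. The corresponding powers are products of at most $d$ linear forms.

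\subsubsection{Degree-$d$ Closures}

Following Nie and Wang~\cite{NW15}, let $\cl_d(T)$ be the set of common zeros in $\F_q^n$ of the polynomials of degree at most $d$ that vanish on $T\subseteq\F_q^n$. The next statement is the answer given in~\cite{GGHNY24} to a question of Doron, Ta-Shma, and Tell~\cite{DTT22}. We derive it in Section~\ref{sec:closure}.

\begin{corollary}[{\cite[Section~5]{GGHNY24}}]\label{cor:closure}
Let $F=\{0,\dots,q-1\}^n$, $d\in\N$, and $0\le m\le q^n$. Then
\[
\max_{T\subseteq\F_q^n:\,|T|=m}|\cl_d(T)|=\max\bigl\{k\le q^n : |\M_F(k)_{\le d}|\le m\bigr\}\;.
\]
\end{corollary}

\subsection{Results on Randomness Extractors}

In Section~\ref{sec:extractor} we prove the following bound for a single source. Taking $g\equiv1$ gives the statement about extractors.

\begin{theorem}\label{thm:extractor}
Let $\mathbf{X}$ be a random variable over $\F_2^n$ of min-entropy at least $k$, and fix $g\colon\F_2^n\to\F_2$. Let $\eps>0$ and $d,\ell\in\N$ with $\ell\le k-\log(1/\eps)$. Then a uniformly random polynomial $f$ of degree at most $d$ satisfies
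\[
\left|\Pr_{\mathbf{X}}[f(\mathbf{X})=g(\mathbf{X})]-\tfrac12\right|\le\eps
\]
except with probability at most $2\exp\bigl(-\eps^2\binom{\ell}{\le d}/2\bigr)$.
\end{theorem}

This implies the bound of~\cite[Section~7]{GGHNY24}, in which the failure probability is
\[
\exp\Bigl(3n-\eps^2\tbinom{\ell'}{\le d}/(Cn^2)\Bigr),\qquad \ell'=k/2-\log(32n/\eps),\quad C=7\cdot32^2\;.
\]
The proof there splits the support into dyadic level sets, and covers each of them almost uniformly by random sets on which $f$ takes independent values. We keep the idea of using such sets, but remove them greedily, and use convexity in place of a union bound.

\subsection{Remarks}

\paragraph{Common zeros on a grid.}
The monomials with exponent vectors in $F_{\le d}$ span a space of dimension $|F_{\le d}|$, and the members of this space that vanish on $S\subseteq A$ form a subspace of codimension $\h_S(d,\F)$. By Theorem~\ref{thm:main}, the maximum number of common zeros in $A$ of $r$ independent members is therefore the largest $k$ with $|\M_F(k)_{\le d}|\le|F_{\le d}|-r$. This answers the main question of~\cite{BD18}. Thus the generalized Hamming weights of affine Cartesian and Reed--Muller codes can also be found without the Clements--Lindstr\"om theorem.

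\paragraph{Related Work.}
The second equality in Theorem~\ref{thm:main} is a form of the solution of the maximum weight ideal problem for products of chains, a classical consequence of~\cite{CL69}; see~\cite{Eng97}, and see~\cite{CM10} for the problem of maximizing the total coordinate sum. The moves used in Section~\ref{sec:downsets} have precedents. Compressing slices is already used in~\cite{CL69}. Comparing the first gap of a compressed set with its last point is standard in discrete isoperimetry, and the passage from two dimensions to all dimensions is modeled on the local--global principle of Ahlswede and Cai~\cite{AC97}. The closest work to our planar case is that of Kuzmanovski and Radcliffe~\cite{KR24}, who use reflections followed by pushes to classify all maximum weight down-closed sets in a product of two chains. What we add is that, for the earliest minimizer, one reflection or one intermediate point finishes the proof. No result from these papers is assumed.

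The relation between digit sums and degrees used in Proposition~\ref{prop:fq} goes back to the description of Reed--Muller codes as extended cyclic codes~\cite{KLP68}. San-Jos\'e~\cite{San26} recently used Frobenius powers of a linear form to determine the minimum Hilbert function in projective space over $\F_q$. That work takes the affine bound, in its digit-sum form, as an input from~\cite{HP98}.

Alrabiah, Goodman, Mosheiff, and Ribeiro~\cite{AGMR25} prove a single-source bound by combining the results of~\cite{BHL12} with the leftover hash lemma. For very small error their bound is stronger than Theorem~\ref{thm:extractor}, and we do not reprove it. The convexity step in Section~\ref{sec:extractor} is Hoeffding's device for averages of dependent sums~\cite[Section~5]{Hoe63}.

\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$ and $\binom{\ell}{\le d}=\sum_{i\le d}\binom{\ell}{i}$, and take logarithms to base $2$. ``Degree-$d$'' always means of total degree at most $d$. A random variable has min-entropy at least $k$ if it takes no value with probability above $2^{-k}$.

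The \emph{weight} of $x\in\N^n$ is $|x|=\sum_i x_i$. The notation $x\le_P y$ means that $x_i\le y_i$ for every $i$. A set $T$ is \emph{down-closed} if $x\le_P y$ and $y\in T$ imply $x\in T$. In the \emph{lexicographic order}, $x\prec y$ means that $x_i<y_i$ at the first coordinate $i$ where $x$ and $y$ differ. Since $x\le_P y$ implies $x\preceq y$, every initial segment $\M_F(k)$ is down-closed. Two points $x,y$ \emph{share a coordinate} if $x_i=y_i$ for some $i$.

For $e\in\N^n$, put $X^e=\prod_i X_i^{e_i}$. For a finite set $S\subseteq\F^n$, the Hilbert function $\h_S(d,\F)$ is the rank of the matrix
\begin{equation}\label{eq:matrix}
\bigl(x^e\bigr)_{|e|\le d,\ x\in S}\;.
\end{equation}
The rows of this matrix span the restrictions to $S$ of the degree-$d$ polynomials. Its columns represent the linear functionals $\ev_x\colon f\mapsto f(x)$ on the space of degree-$d$ polynomials.

\section{Hilbert Functions of Subsets of a Grid}

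\subsection{The Finite Field Case, $A=\F_q^n$}

Let $s_q(j)$ be the sum of the base-$q$ digits of $j$. For $F=\{0,\dots,q-1\}^n$, the set $\M_F(k)$ consists of the digit strings of $0,1,\dots,k-1$. The next proposition is therefore exactly the lower bound $\h_S(d,\F_q)\ge|\M_F(k)_{\le d}|$. The proof for general grids does not depend on it.

\begin{proposition}\label{prop:fq}
Every $S\subseteq\F_q^n$ of size $k$ satisfies $\h_S(d,\F_q)\ge|\{0\le j<k : s_q(j)\le d\}|$.
\end{proposition}

\begin{proof}
Choose a basis $\theta_1,\dots,\theta_n$ of $K=\F_{q^n}$ over $\F_q$, and put $z(x)=\sum_i\theta_i x_i$. As $z$ takes $k$ distinct values on $S$, the functions $1,z,\dots,z^{k-1}$ on $S$ are linearly independent over $K$. On $\F_q^n$, each power $z(x)^{q^t}=\sum_i\theta_i^{q^t}x_i$ is a linear form. So if $j$ has base-$q$ digits $j_t$, then $z^j=\prod_t(z^{q^t})^{j_t}$ agrees on $S$ with a polynomial over $K$ of degree at most $s_q(j)$. Hence the row space of~\eqref{eq:matrix} over $K$ contains $z^j|_S$ whenever $s_q(j)\le d$. The claim follows because the matrix has the same rank over $K$ as over $\F_q$.
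\end{proof}

\subsection{The General Case: Passing to Down-Closed Sets}\label{sec:reduction}

Let $A$ and $F$ be as in Theorem~\ref{thm:main}. The next two lemmas give the first equality of that theorem. They use standard monomials and Newton polynomials, as do~\cite{BD18,GGHNY24}.

\begin{lemma}\label{lem:S-to-T}
For every $S\subseteq A$ there is a down-closed $T\subseteq F$ with $|T|=|S|$ and $|T_{\le d}|\le\h_S(d,\F)$.
\end{lemma}

\begin{proof}
List all monomials by increasing degree, breaking ties lexicographically. Multiplication by a monomial preserves this order. Let $T$ be the set of $e\in\N^n$ such that $X^e|_S$ is not a linear combination of the restrictions of earlier monomials. The functions $X^e|_S$ with $e\in T$ form a basis of the space of polynomial functions on $S$, which is $\F^S$ by interpolation. Thus $|T|=|S|$ and $|T_{\le d}|\le\h_S(d,\F)$.

If $e\notin T$ and $c\in\N^n$, then multiplying the relation for $X^e$ by $X^c$ shows that $e+c\notin T$. So $T$ is down-closed. Finally, $\prod_{\alpha\in A_i}(X_i-\alpha)$ vanishes on $S$, so the exponent vector of $X_i^{r_i}$ is not in $T$. Hence $T\subseteq F$.
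\end{proof}

\begin{lemma}\label{lem:T-to-S}
For every down-closed $T\subseteq F$ there is a set $S\subseteq A$ with $|S|=|T|$ and $\h_S(d,\F)\le|T_{\le d}|$.
\end{lemma}

\begin{proof}
Write $A_i=\{\alpha_{i,0},\dots,\alpha_{i,r_i-1}\}$. For $x,e\in F$, put
\[
\sigma(x)=(\alpha_{1,x_1},\dots,\alpha_{n,x_n})\;,\qquad N_e=\prod_{i=1}^n\ \prod_{0\le j<e_i}(X_i-\alpha_{i,j})\;,
\]
and let $S=\sigma(T)$. On $A_i$, the power $X_i^t$ agrees with a linear combination of the polynomials $\prod_{j<u}(X_i-\alpha_{i,j})$ with $u\le\min(t,r_i-1)$. Taking products, every degree-$d$ polynomial agrees on $A$ with a linear combination of the $N_e$ with $e\in F_{\le d}$. Now $N_e(\sigma(x))=0$ unless $e\le_P x$. Since $T$ is down-closed, $N_e$ vanishes on $S$ for every $e\notin T$. So the $N_e|_S$ with $e\in T_{\le d}$ already span the restrictions of all degree-$d$ polynomials.
\end{proof}

\section{Counting Low-Weight Points in Down-Closed Sets}\label{sec:downsets}

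Since $\M_F(k)$ is itself down-closed, the following theorem gives the second equality in Theorem~\ref{thm:main} and completes its proof.

\begin{theorem}\label{thm:downsets}
Let $F=\prod_{i=1}^n\{0,\dots,r_i-1\}$ with $1\le r_1\le\cdots\le r_n$, and let $d\in\mathbb{Z}$. Every down-closed $T\subseteq F$ of size $k$ satisfies $|T_{\le d}|\ge|\M_F(k)_{\le d}|$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$ the only down-closed set of size $k$ is $\M_F(k)$, so let $n\ge2$.

Call a set $T'$ \emph{earlier} than a set $T\ne T'$ if the lexicographically first point of their symmetric difference lies in $T'$. This is a total order on the subsets of $F$. Among the down-closed sets of size $k$ that minimize $|T_{\le d}|$, let $T$ be the earliest. Suppose for contradiction that $T\ne\M_F(k)$. Let $a$ be the first point of $F\setminus T$ and $b$ the last point of $T$, so that $a\prec b$.

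The set $(T\cup\{a\})\setminus\{b\}$ is earlier than $T$. It is also down-closed, because all points preceding $a$ lie in $T$, and $b$ is the last point of $T\cup\{a\}$. So it is not a minimizer, which forces
\begin{equation}\label{eq:weights}
|a|<|b|\;.
\end{equation}

\paragraph{Case 1: $n=2$.}
View $x$ as the entry in row $x_1$ and column $x_2$ of a matrix. Put $t=b_1-a_1\ge0$ and $s=\max(0,a_2-t)$, and consider the square
\[
Q=\{a_1,\dots,a_1+t\}\times\{s,\dots,s+t\}\;.
\]
Since $t<r_1\le r_2$, we have $s+t=\max(t,a_2)<r_2$, so $Q\subseteq F$. The top row of $Q$ contains $a$. By~\eqref{eq:weights} we have $s\le b_2$, so every point in the left column of $Q$ is $\le_P b$ and belongs to $T$.

Outside $Q$, the set $T$ is completely determined. The rows above $Q$ are full and the rows below $Q$ are empty, by the choice of $a$ and $b$. In the remaining rows, the points to the left of $Q$ are $\le_P b$ and so lie in $T$, while the points to the right of $Q$ are $\ge_P a$ and so do not. In particular, $T\setminus Q$ is down-closed, and it contains every point outside $Q$ that is $\le_P$ some point of $Q$.

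Form $T'$ from $T$ by transposing the contents of $Q$, that is, by applying the map $(a_1+i,\,s+j)\mapsto(a_1+j,\,s+i)$ to $T\cap Q$. This map preserves both weight and the order $\le_P$ on $Q$. By the previous paragraph, $T'$ is therefore a down-closed minimizer of size $k$. It contains the whole top row of $Q$, so it contains $a$ and every point preceding $a$. Thus $T'$ is earlier than $T$, a contradiction. (See Figure~\ref{fig:flip}.)

\paragraph{Case 2: $n\ge3$.}
Fix a coordinate $i$. For each $j$, replace the part of $T$ in the slice $\{x\in F:x_i=j\}$ by the lexicographic initial segment of that slice of the same size. Since $T$ is down-closed, these sizes are non-increasing in $j$, so the new set is down-closed. It is a minimizer by the induction hypothesis, applied to the $j$th slice with $d-j$ in place of $d$. If it differed from $T$ it would be earlier, so it equals $T$. As $i$ was arbitrary, for all $x,y\in F$:
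\begin{equation}\label{eq:compressed}
\text{if $y\in T$, $x\preceq y$, and $x$ and $y$ share a coordinate, then $x\in T$.}
\end{equation}

In particular, $a$ and $b$ share no coordinate, so $a_1<b_1$. Define a point $c\in F$ as follows.
\begin{itemize}
\item If $a_i<b_i$ for some $i\ge2$, obtain $c$ from $a$ by raising its $i$th coordinate to $b_i$.
\item Otherwise $a_i>b_i$ for all $i\ge2$, so~\eqref{eq:weights} gives $a_1+1<b_1$. Take $c=(a_1+1,a_2,b_3,\dots,b_n)$.
\end{itemize}
Either way, $a\prec c\prec b$, and $c$ shares a coordinate with each of $a$ and $b$. Applying~\eqref{eq:compressed} twice gives $c\in T$ and then $a\in T$, a contradiction.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{c|ccc|}
\cline{2-4}
0&1&2&\cdot\\
1&2&3&\cdot\\
2&3&4&\cdot\\
\cline{2-4}
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{c|ccc|}
\cline{2-4}
0&1&2&3\\
1&2&3&4\\
2&\cdot&\cdot&\cdot\\
\cline{2-4}
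\end{array}
\]
\caption{The move of Case~1 with $a=(0,3)$ and $b=(2,2)$. Points of the set are labeled by their weights, and $Q$ is boxed.}\label{fig:flip}
\end{figure}

\section{The Largest Size of a Degree-$d$ Closure}\label{sec:closure}

A point $x$ lies in $\cl_d(T)$ exactly when $\ev_x$ is in the span of $\{\ev_y:y\in T\}$. Both directions of Corollary~\ref{cor:closure} follow from this description.

\begin{proof}[Proof of Corollary~\ref{cor:closure}]
If $|T|=m$ and $k=|\cl_d(T)|$, then by Theorem~\ref{thm:main},
\[
|\M_F(k)_{\le d}|\le\h_{\cl_d(T)}(d,\F_q)=\h_T(d,\F_q)\le m\;.
\]
Conversely, suppose that $|\M_F(k)_{\le d}|\le m$. Theorem~\ref{thm:main} gives a set $S$ of $k$ points with $\h_S(d,\F_q)\le m$. Choose at most $m$ of these points whose functionals span all $\ev_x$ with $x\in S$, and add arbitrary points to get a set $T$ of size $m$. Then $S\subseteq\cl_d(T)$.
\end{proof}

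\section{Extracting from a Fixed Source}\label{sec:extractor}

The only bound on Hilbert functions needed in this section is Proposition~\ref{prop:fq}.

\begin{proof}[Proof of Theorem~\ref{thm:extractor}]
Put $m=\binom{\ell}{\le d}$. Call a set of $m$ points \emph{free} if their functionals $\ev_x$ are linearly independent. On a free set, the values of $f$ are independent uniform bits. Exactly $m$ integers $0\le j<2^\ell$ satisfy $s_2(j)\le d$, so by Proposition~\ref{prop:fq} every set of at least $2^\ell$ points contains a free set.

Let $\mu$ be the distribution of $\mathbf{X}$, and let $u_T$ denote the uniform distribution on a set $T$. Start with $\nu=\mu$. While the support of $\nu$ has at least $2^\ell$ points, choose a free set $T_j$ inside it, and subtract from $\nu$ the largest multiple $\lambda_j u_{T_j}$ that leaves $\nu$ non-negative. Each step shrinks the support, so the process ends with
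\[
\mu=\nu+\sum_{j\ge1}\lambda_j u_{T_j}\;,
\]
where $\nu$ has total mass $\lambda_0\le2^\ell\cdot2^{-k}\le\eps$, and $\sum_{j\ge0}\lambda_j=1$. This decomposition does not depend on $f$.

Let $Z_j$ be the average of $(-1)^{f(x)+g(x)}$ over $x\in T_j$, and let $Z=\sum_{j\ge1}\lambda_jZ_j$. Each $Z_j$ is an average of $m$ independent uniform signs. By convexity of the exponential function, for every real $\tau$,
\[
\E_f\bigl[e^{\tau Z}\bigr]\le\lambda_0+\sum_{j\ge1}\lambda_j\,\E_f\bigl[e^{\tau Z_j}\bigr]\le\cosh(\tau/m)^m\le e^{\tau^2/(2m)}\;.
\]
Markov's inequality with $\tau=\pm\eps m$ gives $\Pr_f[|Z|>\eps]\le2e^{-\eps^2m/2}$. Whenever $|Z|\le\eps$, we have
\[
\left|\Pr_{\mathbf{X}}[f(\mathbf{X})=g(\mathbf{X})]-\tfrac12\right|
=\tfrac12\Bigl|\sum_x\mu(x)(-1)^{f(x)+g(x)}\Bigr|
\le\tfrac12\bigl(|Z|+\lambda_0\bigr)\le\eps\;.\qedhere
\]
\end{proof}

\end{document}
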